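\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Vac}{Vac}
\DeclareMathOperator{\wt}{wt}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Holomorphicity of the Modular Moonshine Vertex Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for each element of prime order in the monster, the modular moonshine vertex superalgebra of Borcherds and Ryba is regular, $C_2$-cofinite and holomorphic. We prove the same for the moonshine module in every characteristic, and we determine its modules over the integers. Both results are obtained from permutation orbifolds of orders $2$ and $3$. As a corollary, none of Ryba's fifteen vertex algebras lifts to a vertex operator algebra in characteristic zero.
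\end{abstract}

\keywords{modular moonshine; vertex algebra; rationality; permutation orbifold; integral form}
\subjclass[2020]{17B69; 11F22; 20C20; 20C34}

\maketitle
\tableofcontents

\section{Introduction}

This paper determines the representation theory of the vertex algebras that occur in modular moonshine. Let $V^\natural_\bZ$ be Carnahan's self-dual integral form of the moonshine module \cite{C19}. For an element $g$ of prime order $p$ in the monster $\bM$, let
\[ {}^gV = \hat H^0\big(g,V^\natural_\bZ\big)\oplus \hat H^1\big(g,V^\natural_\bZ\big) \]
be its Tate cohomology, which is a vertex superalgebra over $\bF_p$. We prove that every ${}^gV$-module is a direct sum of copies of ${}^gV$ (up to parity), and that every $V^\natural_\bZ$-module has the form $V^\natural_\bZ\otimes A$ for an abelian group $A$. No grading or finiteness condition is imposed on the modules. We also prove that all of these algebras are $C_2$-cofinite. The precise statement is Theorem~\ref{thm:main}.

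The moonshine module $V^\natural$ was constructed by Frenkel, Lepowsky and Meurman \cite{FLM88}. Over $\bC$, Dong proved that it is holomorphic \cite{D94}, and Dong, Li and Mason proved that it is regular \cite{DLM97}. These properties explain the modular invariance of its character \cite{Z96}, and they are the starting point for its orbifold theory.

Ryba \cite{R96} conjectured that for each of the fifteen primes $p$ dividing $|\bM|$, there is a vertex algebra over $\bF_p$ with an action of the centralizer of a $p$A-element, whose Brauer characters are McKay--Thompson series. Borcherds and Ryba \cite{BR96} constructed candidates by Tate cohomology, and the conjecture was proved in \cite{BR96,B98,B99,C19}. This gives the baby monster and several other sporadic groups their own analogues of $V^\natural$. The proof computes the characters of these algebras, but it leaves open whether they share the representation theory of $V^\natural$. The characters even suggest that they do not, because they are modular functions of level $p$, which Zhu's theorem forbids for a holomorphic vertex operator algebra over $\bC$.

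The representation theory of vertex operator algebras in positive characteristic was initiated by Dong and Ren \cite{DR14,DR16}. The result closest to ours is due to Dong, Lam and Ren \cite{DLR}. They constructed $\bZ[1/2]$-forms of framed vertex operator algebras, a class that includes $V^\natural$, and proved that framed vertex operator algebras are rational over algebraically closed fields of characteristic other than $2$ and $7$. Those two primes are excluded because the theory of the Ising model breaks down there. Lattice vertex algebras have also been studied (see \cite{MZ26}), and Griess and Lam \cite{GL15} identified ${}^gV$ for the class 3C with the $E_8$ lattice vertex algebra over $\bF_3$. We know of no earlier result on the modules of Ryba's algebras. General arguments from characteristic zero cannot be assumed to carry over: Griffin \cite{G26} has found a $C_2$-cofinite example in characteristic $p$ that has a semisimple Zhu algebra and is not rational.

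Our starting point is the key idea of \cite{C19}. A cyclic orbifold of order $\ell$ can be defined over a ring in which $\ell$ is invertible, with self-duality controlling the denominators, and orbifolds of coprime orders can then be glued by descent. Carnahan applied this to orbifolds of the Leech lattice vertex algebra in order to construct $V^\natural_\bZ$. We apply it to permutation orbifolds of tensor powers in order to classify modules. The argument works for any holomorphic vertex operator algebra that has a self-dual form stable under integral changes of coordinate (Theorems \ref{thm:forms} and~\ref{thm:tate}). It has three ingredients:
\begin{enumerate}
\item A criterion for holomorphicity over a ring. The correlation functions of twist fields satisfy a short list of identities that can be written inside the untwisted algebra. We show that these identities alone allow us to move one twist field around an arbitrary module, and that the resulting operator implements the permutation.
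\item The integrality of these correlation functions away from $\ell$. This uses the twisted modules of Barron, Dong and Mason \cite{BDM02}, and the cyclic orbifold theorem of van Ekeren, M\"oller and Scheithauer \cite{vEMS}.
\item Descent, and the K\"unneth formula for Tate cohomology \cite{B98}. The first lets us combine $\ell=2$ with $\ell=3$. The second carries the identities from $V^\natural_\bZ$ to ${}^gV$.
\end{enumerate}
The first ingredient is modeled on the fact that the flip is an inner automorphism of the tensor square of an Azumaya algebra. Permutation orbifolds were used to study complete rationality of conformal nets by Longo and Xu \cite{LX04}. Finiteness theorems for orbifolds over $\bC$ are proved in \cite{M15,CM16,R26}. They are not available over our base rings, so we prove the finiteness that we need directly.

Our theorem also bears on the question of lifting. Borcherds \cite[Conjecture 7.1]{B98} proposed that the ${}^gV$ lift to characteristic zero as graded representations, and that the lifts often carry a vertex superalgebra structure with a conformal vector, though apparently not for the classes 2A and 3A (see \cite[Section~3]{C18}). We show in Corollary~\ref{cor:no-lift} that the vertex algebra structure has no such lift for any class $p$A, even if the group action is ignored. Elements of composite order remain out of reach, because the K\"unneth formula fails for them.

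\section{Twist fields over commutative rings}

The goal of this section is Corollary~\ref{cor:criterion}, which deduces that a vertex algebra is holomorphic from identities in one of its tensor powers. We use the following conventions, where $R$ is a commutative ring.
\begin{enumerate}
\item A \emph{graded vertex superalgebra} over $R$ is a vertex superalgebra $V=\bigoplus_{n\geq0}V_n$ such that each $V_n$ is finite projective, $V_0$ is freely generated by $\unit$, and $\wt(a_nb)=\wt a+\wt b-n-1$. A homogeneous vector has a definite weight and a definite parity $|a|$.
\item A \emph{module} is an $R$-supermodule $M$ with an even map $Y\colon V\otimes_RM\to M((z))$ that satisfies $Y(\unit,z)=\mathrm{id}$ and the Borcherds identity. These are often called weak modules.
\item For homogeneous $a$, we write $a[d]=a_{\wt a-1-d}$ for the mode that raises weight by $d$. We extend this notation linearly in $a$.
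\item $C_2(V)$ is the span of the vectors $a_{-n}b$ with $n\geq2$. Over $\bC$ it suffices to take $n=2$.
\end{enumerate}

\subsection{Holomorphic vertex algebras and descent}

\begin{defn}\label{defn:self-dual}
A graded vertex superalgebra $V$ is \emph{self-dual} if it has an even bilinear form and an even linear endomorphism $a\mapsto a^\dagger$ with the following properties. The spaces $V_n$ are mutually orthogonal, the form is perfect on each of them, $(\unit,\unit)=1$, the map $\dagger$ takes $V_n$ into $\bigoplus_{i\leq n}V_i$, and
\[ (a[d]b,c)=(-1)^{|a||b|}\big(b,a^\dagger[-d]c\big). \]
\end{defn}

For the usual invariant form over $\bC$, we have $a^\dagger={\rm e}^{L_1}(-1)^{L_0}a$.

Following Li \cite{L94}, we call a vector $m$ in a module $M$ \emph{vacuum-like} if $a_nm=0$ for all $a\in V$ and $n\geq0$. We write $\Vac M$ for the space of such vectors. For $m\in\Vac M$, the Borcherds identity gives $(a_nb)_{-1}m=a_nb_{-1}m$ for all $n\in\bZ$. We therefore have a natural module homomorphism
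\[ \ev_M\colon V\otimes_R\Vac M\to M,\qquad a\otimes m\mapsto a_{-1}m. \]

\begin{lem}\label{lem:vac}
If $V$ is self-dual, then $\Vac(V\otimes_RA)=\unit\otimes A$ for every $R$-supermodule $A$.
\end{lem}
\begin{proof}
The left side is graded by weight and contains $\unit\otimes A$. Let $m\in V_n\otimes A$ be vacuum-like, with $n>0$. For $a\in V_n$, the operator $a^\dagger[-n]$ is a sum of modes with non-negative index, so $(a,m)=(a[n]\unit,m)=(\unit,a^\dagger[-n]m)=0$. Hence $m=0$.
\end{proof}

\begin{defn}\label{defn:holomorphic}
A graded vertex superalgebra is \emph{holomorphic} if it is self-dual and $\ev_M$ is an isomorphism for every module $M$.
\end{defn}

By Lemma~\ref{lem:vac}, the functor $A\mapsto V\otimes_RA$ is then an equivalence from $R$-supermodules to $V$-modules, with quasi-inverse $\Vac$. If $R$ is a field, this means that $V$ is irreducible and that every module is a direct sum of copies of $V$, up to parity. If $M$ is graded, then so is $\Vac M$. Thus $V$ is regular, rational and holomorphic in the usual senses.

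\begin{lem}\label{lem:descent}
Let $V$ be self-dual, and let $R\to S$ be a homomorphism of commutative rings. If $V$ is holomorphic, then so is $V\otimes_RS$. The converse holds if $S$ is faithfully flat over $R$.
\end{lem}
\begin{proof}
A module for $V\otimes_RS$ is a $V$-module with a commuting action of $S$, so the first claim is clear. For the converse, let $M$ be a $V$-module, and let $A'=\Vac(M\otimes_RS)$. For any $S$-algebra $S'$ we have $M\otimes_RS'\cong V\otimes_R(A'\otimes_SS')$, so $\Vac(M\otimes_RS')=A'\otimes_SS'$ by Lemma~\ref{lem:vac}. Applying this to the two maps $S\to S\otimes_RS$, we see that the canonical descent datum on $M\otimes_RS$ preserves $A'$. By faithfully flat descent, $A'=A\otimes_RS$, where $A=M\cap A'=\Vac M$. Thus $\ev_M$ becomes an isomorphism after base change to $S$, so it is an isomorphism.
\end{proof}

\begin{defn}
A vector $m$ in a module is \emph{tame} if there is some $\ve\geq0$ such that $a[d]m=0$ for all homogeneous $a$ and all $d<-\ve\wt a$. A module is tame if all of its vectors are tame.
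\end{defn}

The commutator formula shows that tame vectors form a submodule, and in particular that $V$ is tame. Since $(a\otimes b)[d]=\sum_e a[e]\otimes b[d-e]$, a tensor product of tame modules is a tame module for the tensor product algebra.

The next result reduces our problem to tame modules. The first half of its proof adapts Li's argument that regularity implies $C_2$-cofiniteness \cite{L99}. For the converse over $\bC$, see \cite{ABD04}.

\begin{prop}\label{prop:tame}
Let $V$ be self-dual, and suppose $\ev_M$ is an isomorphism for every tame module $M$. Then $V$ is $C_2$-cofinite, i.e., $V_n\subset C_2(V)$ for all large $n$. Furthermore, every module is tame, so $V$ is holomorphic.
\end{prop}
\begin{proof}
Let $\pi\colon V\to A=V/C_2(V)$ be the quotient map. By self-duality, there is a unique $\xi_n\in V_n\otimes A$ with $(\xi_n,c)=\pi(c)$ for all $c\in V_n$. If $d>\wt a$, then $a^\dagger[d]$ is a sum of modes with index at most $-2$. For $c\in V_{n-d}$ we then have $(a[-d]\xi_n,c)=\pm\pi(a^\dagger[d]c)=0$, so $a[-d]\xi_n=0$.

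The modes act componentwise on $\prod_{n\geq0}(V\otimes A)$, and the tame vectors in this product form a module. We have just shown that it contains $\xi=(\xi_n)_{n\geq0}$. By hypothesis, $\xi$ is a finite sum of vectors $a_{-1}m$ with $m$ vacuum-like, and by Lemma~\ref{lem:vac}, all components of such an $m$ lie in $\unit\otimes A$. The weights of the nonzero $\xi_n$ are therefore bounded by some $n_0$. That is, $V_n\subset C_2(V)$ for $n>n_0$.

Now let $m$ be a vector in any module. Since $\bigoplus_{n\leq n_0}V_n$ is finitely generated, there is some $\ve\geq0$ such that $c[d]m=0$ whenever $\wt c\leq n_0$ and $d<-\ve\wt c$. We remove the restriction on $\wt c$ by induction. It suffices to treat $c=a_{-j}b$ with $j\geq2$, so that $\wt c>\wt a+\wt b$. Let $d<-\ve\wt c$. By the Borcherds identity, $c[d]m$ is a linear combination of terms $a[e]b[d-e]m$ with $e\geq0$, and terms $b[d-e]a[e]m$. Terms of the first kind vanish by induction, as do terms of the second kind with $e<-\ve\wt a$. For the remaining terms we have $b[d-e]m=0$. The commutator formula then writes $b[d-e]a[e]m$ as a combination of the vectors $(b_ia)[d]m$ with $i\geq0$, and these also vanish by induction.
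\end{proof}

\subsection{Correlation functions in a module}

In this subsection, $W$ is a graded vertex superalgebra over $R$, and $m$ is a vector in a $W$-module $M$. We first record the usual duality property, in a one-variable form that is valid over any ring.

\begin{lem}\label{lem:duality}
Fix $d\in\bZ$. For homogeneous $a,b\in W$, there is a unique $f_{a\otimes b}\in M[s^{\pm1},(s-1)^{-1}]$ whose expansions at $s=\infty$, $s=0$ and $s=1$ are, respectively,
\begin{gather*}
f_\infty=\sum_e s^{d-e-\wt a}\,a[d-e]b[e]m,\qquad f_0=(-1)^{|a||b|}\sum_e s^{e-\wt a}\,b[d-e]a[e]m,\\
f_1=\sum_i(s-1)^{-i-1}(a_ib)[d]m.
\end{gather*}
\end{lem}
\begin{proof}
Let $\phi=s^r(s-1)^t$ with $r,t\in\bZ$. The Borcherds identity says that the residue of $\phi f_1$ at $s=1$ is the coefficient of $s^{-1}$ in $\phi f_\infty-\phi f_0$, where $\phi$ is expanded at the appropriate point in each term. Taking $t=K$ large and $r$ arbitrary, we find that $(s-1)^Kf_\infty=(s-1)^Kf_0$. This series is therefore a Laurent polynomial, and we define $f_{a\otimes b}$ to be its quotient by $(s-1)^K$. The residue theorem holds for $\bZ[s^{\pm1},(s-1)^{-1}]$, so $\phi f_{a\otimes b}$ and $\phi f_1$ have the same residue at $s=1$ for all $\phi$. Hence $f_1$ is the expansion of $f_{a\otimes b}$ at $s=1$.
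\end{proof}

We extend $f_{a\otimes b}$ linearly to $W\otimes W$. Let $y$ and $y'$ be finite lists of variables, and let $X$ and $X'$ be corresponding lists of multiplicative variables. For a series $F=\sum_\alpha F_\alpha y^\alpha\in W[[y]]$, we set
\[ F[d](X)m=\sum_\alpha (F_\alpha[d]m)(X-1)^\alpha\in M[[X-1]]. \]
We write $|\alpha|$ for the total degree of a multi-index $\alpha$. All of our series will have even coefficients.

\begin{defn}
A series $F\in W[[y]]$ is \emph{homogeneous of weight $\delta$} if $F_\alpha\in W_{|\alpha|+\delta}$ for all $\alpha$. It has \emph{slope at most $\ve$} at $m$, where $\ve\geq0$, if there is some $C$ such that $F_\alpha[d]m=0$ whenever $d<-C-\ve|\alpha|$.

A series $P=\sum P_{\alpha\beta}y^\alpha y'^\beta\in(W\otimes W)[[y,y']]$ is \emph{bihomogeneous} if there are $\delta,\delta'$ such that $P_{\alpha\beta}\in W_{|\alpha|+\delta}\otimes W_{|\beta|+\delta'}$ for all $\alpha,\beta$. It has slope at most $\ve$ at $m$ if there is some $C$ such that each $P_{\alpha\beta}$ is a sum of tensors $a\otimes b$ of these weights, with $a[d]m=0$ for $d<-C-\ve|\alpha|$ and $b[d]m=0$ for $d<-C-\ve|\beta|$.
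\end{defn}

If $m$ is tame, then every homogeneous or bihomogeneous series has finite slope at $m$. If $F(y)$ and $G(y')$ are homogeneous of slope at most $\ve$, then $F\otimes G$ has slope at most $\ve$.

\begin{defn}
Fix a positive integer $k$. Let $Q(y,y')=\prod_{i,j}(y_i-y'_j)^k$, and let $\mu_x(a\otimes b)=Y(a,x)b$. For $H\in W[[y,y']]$ and $P\in(W\otimes W)[[y,y']]$, we write $H=\langle P\rangle$ if
\begin{equation}\label{eq:fusion}
H(y+x,y')=Q(y+x,y')\,\mu_x(P(y,y'))
\end{equation}
in $W((x))[[y,y']]$. Here, $y+x$ is the list of the $y_i+x$.
\end{defn}

\begin{lem}\label{lem:product}
Suppose $H=\langle P\rangle$, where $P$ is bihomogeneous of slope at most $\ve$ at $m$. Write
\[ H[d](sX,X')m=\sum_{\alpha,\beta}\varphi_{\alpha\beta}(s)(X-1)^\alpha(X'-1)^\beta,\qquad \varphi_{\alpha\beta}\in M[[s-1]]. \]
Then there is some $C$, independent of $d$, $\alpha$ and $\beta$, such that $\varphi_{\alpha\beta}$ is a Laurent polynomial in $s$ with exponents in the interval $[-C-\ve|\alpha|,\,d+C+\ve|\beta|]$. If moreover $P=F\otimes G$ with $F$ of weight $0$, then
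\begin{equation}\label{eq:product}
H[d](sX,X')m=Q(sX,X')\sum_e s^{d-e}F[d-e](X)\,G[e](X')m
\end{equation}
in $M((s^{-1}))[[X-1,X'-1]]$.
\end{lem}
\begin{proof}
Consider the series
\[ \Phi=Q(sX,X')\sum_{\alpha,\beta}s^{|\alpha|}f_{P_{\alpha\beta}}(s)(X-1)^\alpha(X'-1)^\beta, \]
whose coefficients lie in $M[s^{\pm1},(s-1)^{-1}]$. In \eqref{eq:fusion}, substitute $x=s-1$, $y=s(X-1)$ and $y'=X'-1$, so that $y+x=sX-1$. By Lemma~\ref{lem:duality}, we find that the expansion of $\Phi$ at $s=1$ is $H[d](sX,X')m$. The coefficients of $\Phi$ thus have no pole at $s=1$, so they are Laurent polynomials, and they are the $\varphi_{\alpha\beta}$.

Let $a\otimes b$ be a summand of $P_{\alpha\beta}$ as in the definition of slope, with constant $C_0$. The expansion of $s^{|\alpha|}f_{a\otimes b}$ at $\infty$ only involves powers $s^{d-e-\delta}$ with $e\geq-C_0-\ve|\beta|$. Its expansion at $0$ only involves powers $s^{e-\delta}$ with $e\geq-C_0-\ve|\alpha|$. We may therefore take $C=C_0+|\delta|+\deg Q$. Finally, the right side of \eqref{eq:product} is the expansion of $\Phi$ at $\infty$.
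\end{proof}

\subsection{Twist data}

For the rest of this section, $\ell$ is a prime, $\zeta={\rm e}^{2\pi{\rm i}/\ell}$, and $R$ is a $\bZ[1/\ell,\zeta]$-algebra. Let $\tau$ be an even, weight-preserving automorphism of $W$ with $\tau^\ell=1$, and for $0\leq j<\ell$, let $W^j$ be its $\zeta^j$-eigenspace. Note that binomial series with exponents in $\frac1\ell\bZ$ have coefficients in $\bZ[1/\ell]$.

\begin{defn}\label{defn:twist}
A \emph{twist datum} for $\tau$ consists of a positive integer $k$, homogeneous series $H_r\in W[[z_1,\dots,z_r;w_1,\dots,w_r]]$ for $1\leq r\leq\ell$, and a bihomogeneous series $P$ in the two lists $(z_1,\dots,z_\ell)$ and $(w_1,\dots,w_\ell)$, such that:
\begin{enumerate}
\item $H_1(0;0)=\unit$, and each $H_r$ is symmetric in the $z_i$ and symmetric in the $w_i$.
\item $H_r=\langle H_1(z_1;w_1)\otimes H_{r-1}(z_2,\dots,z_r;w_2,\dots,w_r)\rangle$ for $2\leq r\leq\ell$.
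\item $H_\ell=\langle P\rangle$.
\item For each $a\in W^j$ and all sufficiently large integers $K$,
\[ x^{2K}(1-z/x)^{K-j/\ell}\,Y(a,x)H_1(z;0)\in W[[x,z]]. \]
\end{enumerate}
\end{defn}

In our application, $H_r$ will be the state created by twist fields at the points $z_i$ and conjugate twist fields at the points $w_i$. The definition itself does not refer to a twisted module.

Setting $z_1=w_1=0$ in the identity \eqref{eq:fusion} given by condition (2), we obtain
\[ H_r(x,z_2,\dots,z_r;x,w_2,\dots,w_r)=H_{r-1}\cdot\prod_{i\geq2}(x-z_i)^{2k}(x-w_i)^{2k}. \]
In particular,
\begin{equation}\label{eq:restriction}
H_{r-1}\text{ is the coefficient of }x^{4k(r-1)}\text{ in }H_r(x,z_2,\dots,z_r;x,w_2,\dots,w_r).
\end{equation}

We write $Z_i$ and $Z'_i$ for the multiplicative variables attached to $z_i$ and $w_i$, and $X$ for the list of all $2\ell$ of them. Let $\mathbf e_i$ and $\mathbf e'_i$ be the corresponding basis vectors of $\bZ^{2\ell}$. For $v\in\bZ^{2\ell}$, let $s^vX$ be the list in which each variable is multiplied by the corresponding power of $s$. Set $v_0=\mathbf e_1+\dots+\mathbf e_\ell$, and let $v_1,\dots,v_{2\ell-1}$ be the vectors $\mathbf e_i+\mathbf e'_j$ with $i=1$ or $j=1$. The span of $v_0,\dots,v_{2\ell-1}$ contains each $\mathbf e_i-\mathbf e_1$, hence $\ell\mathbf e_1$, hence $\ell\bZ^{2\ell}$. These vectors therefore form a basis of $\bZ[1/\ell]^{2\ell}$.

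Lemma~\ref{lem:product} applies to $H_\ell[d](s^{v_i}X)m$ for every $i$. For $i=0$ this is condition (3), and for $i\geq1$ it follows from condition (2) and symmetry. The next two propositions combine these $2\ell$ constraints.

\begin{prop}\label{prop:slope}
If $m$ is tame, then $H_1,\dots,H_\ell$ have slope $0$ at $m$.
\end{prop}
\begin{proof}
Fix $\ve_0$ such that $P$ and all $H_r$ have slope at most $\ve_0$, and let $\theta=1/(2\ell(1+\ve_0))$. Suppose all $H_r$ have slope at most $\ve$. We will show that $H_\ell$ has slope at most $\ve'=\max(0,\ve-\theta)$. By \eqref{eq:restriction}, the same then holds for all $H_r$, and the result follows after finitely many steps.

Suppose $f=H_\ell[d](X)m$ is nonzero. Let $f^{\rm in}(y)$ be its lowest nonzero homogeneous part in the variables $y=X-1$, and let $\nu$ be its degree. Let $\nu_i$ be the degree of $f^{\rm in}(y+xv_i)$ as a polynomial in $x$. In the linear coordinates given by the basis $(v_i)$, the number $\nu_i$ is the degree of $f^{\rm in}$ in the $i$-th coordinate. Thus $\sum_i\nu_i\geq\nu$.

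The lowest homogeneous part of $f(s^{v_i}X)$ in the variables $x=s-1$ and $y$ is $f^{\rm in}(y+xv_i)$. Hence there is a monomial in $y$ of degree $\nu-\nu_i$ whose coefficient in $f(s^{v_i}X)$ vanishes to order exactly $\nu_i$ at $s=1$. A nonzero Laurent polynomial whose exponents lie in an interval of length $L$ vanishes to order at most $L$ at $s=1$. Lemma~\ref{lem:product} therefore gives a constant $C$, independent of $d$, such that
\[ \nu_0\leq d+2C+\ve_0(\nu-\nu_0),\qquad \nu_i\leq d+2C+\ve(\nu-\nu_i)\quad\text{for } i\geq1. \]
Suppose $d+2C\leq0$. The first inequality gives $\nu_0\leq\ve_0\nu/(1+\ve_0)$, so $\nu_i\geq\theta\nu$ for some $i\geq1$. The second then gives $d+2C\geq-(\ve-\theta)\nu$. We conclude that $d\geq-2C-\ve'\nu$, and this also holds trivially when $d+2C>0$. If the coefficient of $y^\alpha$ in $f$ is nonzero, then $\nu\leq|\alpha|$, so $d\geq-2C-\ve'|\alpha|$ as required.
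\end{proof}

Binomial expansion embeds $M[X^{\pm1/\ell}]$ in $M[[X-1]]$. Indeed, this is clear for ordinary Laurent polynomials, and $X\mapsto X^{1/\ell}$ is an invertible formal change of variables over $\bZ[1/\ell]$.

\begin{prop}\label{prop:polynomial}
If $m$ is tame, then $H_r[d]m$ is a Laurent polynomial in the $\ell$-th roots of the variables $Z_i$ and $Z'_i$, for all $r$ and $d$. In each monomial that occurs, the exponents of any $Z_i$ and any $Z'_j$ have integral sum.
\end{prop}
\begin{proof}
Let $f=H_\ell[d](X)m$. We define new formal coordinates $S_0,\dots,S_{2\ell-1}$ at $X=1$ by $X=\prod_iS_i^{v_i}$. Each $S_i$ is a monomial in $X^{\pm1/\ell}$. The substitution $X\mapsto s^{v_i}X$ multiplies $S_i$ by $s$ and fixes the other $S_j$.

Let $i\geq1$. By Proposition~\ref{prop:slope}, we may apply Lemma~\ref{lem:product} with $\ve=0$, so $f(s^{v_i}X)\in M[[X-1]][s^{\pm1}]$. Setting $S_i=1$, we see that $f$ is a Laurent polynomial in $S_i$ whose coefficients are power series in the other $S_j-1$. For large $L$, the series $(S_1\cdots S_{2\ell-1})^Lf$ is therefore a polynomial in $S_1-1,\dots,S_{2\ell-1}-1$ with coefficients in $M[[S_0-1]]$. For $i=0$, the same lemma gives $f(s^{v_0}X)\in M[s^{\pm1}][[X-1]]$, so each of these finitely many coefficients is a Laurent polynomial in $S_0$.

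Thus $f$ is a Laurent polynomial in the $S_i$. The exponent vector of a monomial in the $S_i$ pairs integrally with every $v_i$, hence with every $\mathbf e_i+\mathbf e'_j$. This proves both claims for $r=\ell$. By \eqref{eq:restriction}, we obtain $H_{r-1}[d]m$ from $H_r[d]m$ by setting $Z_1=Z'_1=s$ and taking the coefficient of a power of $s-1$. This operation preserves both properties.
\end{proof}

\subsection{The monodromy operator}

Proposition~\ref{prop:polynomial} lets us evaluate our series at $Z^{1/\ell}=\zeta$. This is an algebraic substitute for moving a twist field once around the origin.

\begin{thm}\label{thm:monodromy}
Suppose $\tau$ admits a twist datum. Then every tame $W$-module $M$ has an even $R$-linear automorphism $\Theta$ such that $\Theta Y(a,z)=Y(\tau a,z)\Theta$ for all $a\in W$.
\end{thm}
\begin{proof}
For $t\in\bZ/\ell\bZ$ and $m\in M$, let $\Theta_t[d]m$ be the value of $H_1[d](Z;Z')m$ at $Z^{1/\ell}=\zeta^t$ and $Z'^{1/\ell}=1$. Each $\Theta_t[d]$ is an even linear operator. Since $H_1(0;0)=\unit$, we have $\Theta_0[d]=\delta_{d,0}$.

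Formula \eqref{eq:product} gives
\[ H_2[d](sZ_1,Z_2;sZ'_1,Z'_2)m=Q\cdot\sum_es^{d-e}H_1[d-e](Z_1;Z'_1)\,H_1[e](Z_2;Z'_2)m, \]
where $Q$ is evaluated on the lists $(sZ_1,sZ'_1)$ and $(Z_2,Z'_2)$. By Proposition~\ref{prop:slope}, the index $e$ is bounded below. By Proposition~\ref{prop:polynomial}, the coefficient of each power of $s$ is then an identity between Laurent polynomials in the $\ell$-th roots of the variables. We evaluate it at $Z_1^{1/\ell}=\zeta^t$, $Z_2^{1/\ell}=\zeta^u$ and $Z_1'^{1/\ell}=Z_2'^{1/\ell}=1$. The right side becomes
\[ (s-1)^{4k}\sum_es^{d-e}\,\Theta_t[d-e]\Theta_u[e]m. \]
The left side depends only on $t+u$, because the exponents of $Z_1$ and $Z_2$ in any monomial are congruent modulo $\bZ$. Since $s-1$ acts invertibly on $M((s^{-1}))$, each product $\Theta_t[d]\Theta_u[e]$ depends on $t$ and $u$ only through $t+u$. In particular,
\[ \Theta_t[d]=\Theta_t[d]\Theta_0[0]=\Theta_0[d]\Theta_t[0]=0\quad\text{for }d\neq0, \]
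and $\Theta_t[0]\Theta_u[0]=\Theta_{t+u}[0]$. The operator $\Theta=\Theta_1[0]$ therefore satisfies $\Theta^\ell=1$.

Now let $a\in W^j$ be homogeneous, choose $K$ as in condition (4), and set $\kappa=K-j/\ell$. Write $H_1(z;0)=\sum_ib_iz^i$, fix $d$, and consider
\[ \Phi=s^{\wt a}(s-1)^{2K}\Big(1-\frac{Z-1}{s-1}\Big)^{\kappa}\sum_if_{a\otimes b_i}(s)(Z-1)^i\in M[s^{\pm1},(s-1)^{-1}][[Z-1]]. \]
By condition (4), with $x=s-1$ and $z=Z-1$, the coefficients of $\Phi$ have no pole at $s=1$. They are thus Laurent polynomials, so the expansions of $\Phi$ at $s=\infty$ and $s=0$ agree:
\begin{multline*}
(s-1)^{2K}\Big(\frac{1-Z/s}{1-1/s}\Big)^{\kappa}\sum_es^{d-e}\,a[d-e]H_1[e](Z;1)m\\
=(s-1)^{2K}Z^{\kappa}\Big(\frac{1-s/Z}{1-s}\Big)^{\kappa}\sum_es^{e}\,H_1[d-e](Z;1)a[e]m.
\end{multline*}
The two powers of fractions lie in $\bZ[1/\ell][Z][[s^{-1}]]$ and $\bZ[1/\ell][Z^{-1}][[s]]$, respectively, and both become $1$ at $Z=1$. In each sum, $e$ is bounded below. The coefficient of each power of $s$ is therefore an identity in $M[Z^{\pm1/\ell}]$, which we may evaluate at $Z^{1/\ell}=\zeta$. We obtain
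\[ (s-1)^{2K}s^d\,a[d]\Theta m=(s-1)^{2K}s^d\,\zeta^{-j}\Theta a[d]m. \]
Hence $\Theta a[d]=\zeta^ja[d]\Theta=(\tau a)[d]\Theta$.
\end{proof}

\begin{cor}\label{cor:criterion}
Let $V$ be a self-dual graded vertex superalgebra over $R$. Let $\tau$ be an order $\ell$ permutation of the factors of $W=V^{\otimes n}$ that moves the first factor. If $\tau$ admits a twist datum, then $V$ is holomorphic.
\end{cor}
\begin{proof}
Let $M$ be a tame $V$-module. Then $N=M\otimes V^{\otimes(n-1)}$ is a tame $W$-module. Write $N^{(i)}$ for $N$ viewed as a $V$-module through the $i$-th factor. Theorem~\ref{thm:monodromy} gives an isomorphism $N^{(1)}\cong N^{(i)}$ for some $i\neq1$, and $N^{(i)}$ has the form $V\otimes A$. By Lemma~\ref{lem:vac}, the map $\ev_{N^{(1)}}$ is an isomorphism. Since $V_0=R\unit$, the module $M$ is a direct summand of $N^{(1)}$, so $\ev_M$ is an isomorphism by naturality. The result now follows from Proposition~\ref{prop:tame}.
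\end{proof}

\section{Modules for the moonshine vertex algebras}

We now construct twist data from permutation orbifolds, carry them to Tate cohomology, and specialize to the monster.

\subsection{Integrality of permutation orbifolds}

In this subsection and the next, $V$ is a simple, rational, $C_2$-cofinite vertex operator algebra over $\bC$ of CFT type, whose only irreducible module is $V$. We assume that its central charge $c$ is positive. By \cite{Z96}, $c$ is a multiple of $8$. We normalize the invariant bilinear form by $(\unit,\unit)=1$.

\begin{defn}
Let $R$ be a subring of $\bC$. A \emph{self-dual $R$-form} of $V$ is a graded vertex $R$-subalgebra $V_R$ with finite projective pieces, such that $V_R\otimes_R\bC=V$, and the invariant form is $R$-valued and perfect on each piece. It is \emph{coordinate invariant} if it is stable under $\exp\big(\sum_{j\geq1}a_jL_j\big)$ for all rational $a_j$ such that
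\[ \exp\Big(\sum_{j\geq1}a_jx^{j+1}\partial_x\Big)x\in\bZ[[x]]. \]
\end{defn}

Integrality conditions of this kind go back to Borcherds \cite[Section~5]{B99}. The condition on $(a_j)$ is unchanged by negation, since this inverts the series under composition. Coordinate invariance is preserved by tensor powers, and by enlarging $R$ inside $\bC$. The series $x/(1-x)$ shows that it implies stability under ${\rm e}^{L_1}$, so such a form is self-dual in the sense of Definition~\ref{defn:self-dual}.

The following lemma is an integral version of the linear independence argument in \cite[Section~3]{DM97}. As in \cite[Section 2.3]{C19}, the role of self-duality is to recover the vacuum without denominators.

\begin{lem}\label{lem:tensor}
Let $V_R$ be a coordinate invariant self-dual $R$-form of $V$, and let $t\in V\otimes_\bC V$. If $\mu_x(t)\in V_R((x))$, then $t\in V_R\otimes_RV_R$. If $\mu_x(t)=0$, then $t=0$.
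\end{lem}
\begin{proof}
Let $L$ be $V_R$ or $0$, and let $I$ be the set of $t$ with $\mu_x(t)\in L((x))$. It contains $L\otimes_RV_R$. For $t\in I$ and $u\in V_R$, locality gives
\[ (y-x)^K\mu_x\big((1\otimes Y(u,y))t\big)=(y-x)^KY(u,y)\mu_x(t) \]
for large $K$. The right side has coefficients in $L$, and $y-x$ acts invertibly on $(V/L)((x))((y))$. Hence $I$ is stable under the operators $1\otimes u_i$.

Let $t\in I$ be nonzero, and let $t_n\in V\otimes V_n$ be its nonzero component with $n$ maximal. For $u\in V_R$ of weight $n$, the operator $u^\dagger[-n]$ kills all vectors of lower weight, and takes $b\in V_n$ to $(u,b)\unit$. Thus $I$ contains $a\otimes\unit$, where $a$ is the contraction of $t_n$ with $u$. The constant term of $\mu_x(a\otimes\unit)$ is $a$, so $a\in L$. This holds for all $u$, so $t_n\in L\otimes_RV_R$ by self-duality. We subtract $t_n$ and conclude by induction.
\end{proof}

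\begin{prop}\label{prop:existence}
Let $\ell\in\{2,3\}$, let $R$ be a subring of $\bC$ containing $1/\ell$ and $\zeta$, and let $V_R$ be a coordinate invariant self-dual $R$-form of $V$. Set $U=V^{\otimes18}$ and $W=U^{\otimes\ell}$, with their induced forms $U_R$ and $W_R$. Then some nontrivial cyclic permutation $\tau$ of the $\ell$ copies of $U$ admits a twist datum on $W_R$. All coefficients of this datum are fixed by the diagonal action of $\Aut V$.
\end{prop}
\begin{proof}
\emph{The orbifold over $\bC$.} Let $\rho$ be any nontrivial cyclic permutation. By \cite[Sections 2--5]{BDM02}, the irreducible $\rho$-twisted $W$-module has underlying space $U$, and its vertex operators are determined by
\begin{equation}\label{eq:BDM}
Y_\rho(u\otimes\unit\otimes\dots\otimes\unit,z)=Y\Big(\exp\Big(\sum_{j\geq1}a_jz^{-j/\ell}L_j\Big)\ell^{-L_0}z^{(1/\ell-1)L_0}u,\ z^{1/\ell}\Big),
\end{equation}
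where $\exp\big({-}\sum a_jx^{j+1}\partial_x\big)x=((1+x)^\ell-1)/\ell$. In this module, $U_n$ has weight $h+n/\ell$, where $h=18c(\ell^2-1)/(24\ell)$. The exponent $18$ was chosen to make $h$ a positive integer: it is $9c/8$ for $\ell=2$, and $2c$ for $\ell=3$.

We may therefore apply \cite[Theorems 5.15 and 5.16]{vEMS}. The sum of the irreducible $\rho^i$-twisted modules is an abelian intertwining algebra $\cA=\bigoplus_{i,j\in\bZ/\ell\bZ}\cA^{i,j}$, with the following properties. The $\rho^i$-twisted module is $\bigoplus_j\cA^{i,j}$, and the weights of $\cA^{i,j}$ lie in $ij/\ell+\bZ$. The subalgebra $\bigoplus_j\cA^{0,j}$ is $W$, decomposed into eigenspaces for $\rho$. The subalgebra $\widetilde W=\bigoplus_i\cA^{i,0}$ is a holomorphic vertex operator algebra of CFT type. We let $\tau$ be the power of $\rho$ that acts on $\cA^{0,j}$ by $\zeta^j$.

Let $\sigma\in\cA^{1,0}$ be the vector of weight $h$ given by the vacuum of $U$. The invariant form on $\widetilde W$ pairs $\cA^{1,0}$ perfectly with $\cA^{-1,0}$, so there is a vector $\sigma'\in\cA^{-1,0}$ of weight $h$ with $(\sigma,\sigma')=(-1)^h$. Both vectors have lowest weight in their twisted modules, so both are killed by $L_1$.

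\emph{Conditions (1)--(3).} Let $k=2h$. For a list $b=(b_1,\dots,b_n)$ with entries in $\{\sigma,\sigma'\}$, define an operator on $\widetilde W$ and a series by
\[ B_b(y)=\prod_{i<j}(y_i-y_j)^k\,Y(b_1,y_1)\cdots Y(b_n,y_n),\qquad G_b(y)=B_b(y)\unit. \]
Since $\widetilde W$ has no negative weights, any two of these fields are local of order $k$. As $k$ is even, $B_b(y)$ is invariant under simultaneous permutation of the $b_i$ and the $y_i$. It therefore takes $\widetilde W$ into $\widetilde W[[y]][(y_1\cdots y_n)^{-1}]$, and $G_b$ is a homogeneous element of $\widetilde W[[y]]$.

Expand $B_b(y+x)$ in non-negative powers of $y$. Its coefficients are fields in $x$ that are local with all vertex operators, and $B_b(y+x)\unit={\rm e}^{xL_{-1}}G_b(y)$. By the uniqueness theorem for local fields \cite[Theorem 4.4]{K98}, we have $B_b(y+x)=Y(G_b(y),x)$. For a concatenation $bb'$ of lists, we have $G_{bb'}(y,y')=Q(y,y')B_b(y)G_{b'}(y')$. Replacing $y$ by $y+x$ gives $G_{bb'}=\langle G_b\otimes G_{b'}\rangle$.

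Let $H_r=G_b(z_1,\dots,z_r,w_1,\dots,w_r)$, where $b$ consists of $r$ copies of $\sigma$ followed by $r$ copies of $\sigma'$. Let
\[ P=G_{\sigma,\dots,\sigma}(z_1,\dots,z_\ell)\otimes G_{\sigma',\dots,\sigma'}(w_1,\dots,w_\ell). \]
The coefficients of the $H_r$ and of both factors of $P$ lie in $\cA^{0,0}=W^\rho$. We have $H_1(z;0)=z^{2h}Y(\sigma,z)\sigma'$, whose constant term is $(-1)^h(\sigma,\sigma')\unit=\unit$. Conditions (1)--(3) thus hold in $W$.

\emph{Condition (4).} Let $a\in\cA^{0,j}$. Comparing weights, we see that $Y(a,x)\sigma\in x^{j/\ell}\cA((x))$ and $Y(a,x)\sigma'\in x^{-j/\ell}\cA((x))$. For large $K$, locality in the abelian intertwining algebra \cite{DL93} gives a constant $\gamma$ such that
\[ (x-z)^{K-j/\ell}Y(a,x)Y(\sigma,z)\sigma'=\gamma\,(z-x)^{K-j/\ell}Y(\sigma,z)Y(a,x)\sigma', \]
where each binomial is expanded in non-negative powers of its second variable. Multiply both sides by $x^{K+j/\ell}z^{2h}$. The left side becomes the series in condition (4), which lies in $W((x))[[z]]$. For large $K$, the right side has no negative powers of $x$.

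\emph{Integrality and invariance.} For $b\in W^\rho$, define $\chi(b)\in\bC$ by $b[0]\sigma=\chi(b)\sigma$. The normalized invariant forms on $W$ and $\widetilde W$ agree on $W^\rho$. For homogeneous $b$, invariance and skew-symmetry in $\widetilde W$ give
\begin{equation}\label{eq:chi}
(H_1(z;0),b)=(-1)^h\big(\sigma',{\rm e}^{L_{-1}/z}Y(b,-z^{-1})\sigma\big)=(-z)^{\wt b}\chi(b).
\end{equation}

We claim that $\chi$ takes $W_R^\rho$ into $R$. With $a_j$ as in \eqref{eq:BDM}, we have
\[ \exp\Big({-}\sum a_j\ell^jx^{j+1}\partial_x\Big)x=\frac{(1+\ell x)^\ell-1}{\ell^2}\in\bZ[x]. \]
Hence $\exp\big(\sum a_j\ell^jL_j\big)=\ell^{-L_0}\exp\big(\sum a_jL_j\big)\ell^{L_0}$ preserves $U_R$. Since $\ell$ is invertible in $R$, all coefficients of the operator \eqref{eq:BDM} preserve $U_R$ when $u\in U_R$. Consider the set of $b\in W_R$ such that all coefficients of $Y_\rho(b,z)$ preserve $U_R$. It is a $\rho$-stable $R$-submodule, because $\rho$ acts by multiplying $z^{1/\ell}$ by a power of $\zeta$. It is closed under products by the twisted Jacobi identity, whose coefficients lie in $\bZ[1/\ell]$. It is therefore all of $W_R$. Since $U_R\cap\bC\sigma=R\sigma$, the claim follows.

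Averaging over $\rho$ preserves $W_R$, so by \eqref{eq:chi}, the coefficients of $H_1(z;0)$ have inner product in $R$ with all of $W_R$. By self-duality, they lie in $W_R$. The same then holds for $H_1(z;w)=Y(H_1(z-w;0),w)\unit$. An element $g\in\Aut V$ acts on $U$, fixes $\sigma$, and satisfies $gY_\rho(b,z)g^{-1}=Y_\rho(gb,z)$, as we see on generators from \eqref{eq:BDM}. It thus preserves $\chi$ as well as the bilinear form, so it fixes $H_1$.

In \eqref{eq:fusion}, the series $H$ is the coefficient of $x^0$ on the right side. By condition (2) and induction, all $H_r$ have invariant coefficients in $W_R$. Finally, $Q(z+x,w)$ is invertible in $\bZ[x^{\pm1}][[z,w]]$, so condition (3) shows that $\mu_x(P)$ has invariant coefficients in $W_R$. Lemma~\ref{lem:tensor}, applied to $W$, shows that the coefficients of $P$ lie in $W_R\otimes_RW_R$ and are invariant. Conditions (1)--(4) hold in $W_R$ because they hold in $W$.
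\end{proof}

\subsection{Gluing and Tate cohomology}

Each of our two twist data is defined away from a single prime, so together they cover every characteristic.

\begin{thm}\label{thm:forms}
Let $R$ be an integrally closed subring of $\bC$, and let $V_R$ be a coordinate invariant self-dual $R$-form of $V$. Then $V_R\otimes_RS$ is holomorphic and $C_2$-cofinite for every commutative $R$-algebra $S$.
\end{thm}
\begin{proof}
Let $R_2=R[1/2]$ and $R_3=R[1/3,{\rm e}^{2\pi{\rm i}/3}]$. By Proposition~\ref{prop:existence} and Corollary~\ref{cor:criterion}, $V_R$ becomes holomorphic over both rings, hence over $R_2\times R_3$. Since $R$ is integrally closed, $R[{\rm e}^{2\pi{\rm i}/3}]$ is free over $R$ of rank $1$ or $2$. Since $2$ and $3$ generate the unit ideal, $R_2\times R_3$ is faithfully flat over $R$. By Lemma~\ref{lem:descent}, $V_R$ and all of its base changes are holomorphic. They are $C_2$-cofinite by Proposition~\ref{prop:tame}.
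\end{proof}

Let $g$ generate a group of prime order $p$, and write $\hat H(A)=\hat H^0(g,A)\oplus\hat H^1(g,A)$ for Tate cohomology, viewed as a super vector space over $\bF_p$. Cup product and periodicity give a natural, associative and supercommutative map
\begin{equation}\label{eq:kunneth}
\hat H(A)\otimes\hat H(B)\to\hat H(A\otimes B).
\end{equation}
This map is an isomorphism when $A$ and $B$ are $\bZ$-free of finite rank (see \cite[Section 2]{BR96} and \cite[Corollary 2.2]{B98}). Indeed, $A\otimes\bZ_p$ is a direct sum of copies of the trivial module, the regular module and the augmentation ideal. The claim is clear for the first two, and it follows for the third from the long exact sequence. Thus $\hat H$ is a symmetric monoidal functor on such lattices.

\begin{thm}\label{thm:tate}
Let $V_\bZ$ be a coordinate invariant self-dual $\bZ$-form of $V$, and let $g\in\Aut V$ have prime order $p$ and preserve $V_\bZ$. Then the graded vertex superalgebra $\hat H(V_\bZ)$ over $\bF_p$ is holomorphic and $C_2$-cofinite.
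\end{thm}
\begin{proof}
Write $\bar V=\hat H(V_\bZ)$. The products, the bilinear form and the map $\dagger$ on $V_\bZ$ are $g$-equivariant, so they induce the corresponding structures on $\bar V$, satisfying the same identities with Koszul signs. The induced form is perfect on each piece, because a monoidal functor preserves dual pairs. Hence $\bar V$ is self-dual.

Let $\ell=2$ if $p$ is odd, and let $\ell=3$ if $p=2$. Set $R=\bZ[1/\ell,\zeta]$ and $\bF=R/pR$, so that $\bF$ is $\bF_p$ or $\bF_4$. Take $W_R$, $\tau$ and the twist datum from Proposition~\ref{prop:existence}. Since $R$ is flat over $\bZ$, the isomorphism \eqref{eq:kunneth} identifies $\bar W=\hat H(W_R)$ with the vertex superalgebra $(\bar V\otimes\bF)^{\otimes18\ell}$, compatibly with permutations. It also identifies $\hat H(W_R\otimes_RW_R)$ with $\bar W\otimes_\bF\bar W$.

The coefficients of $H_r$ and $P$ are fixed by $g$, so they have classes in $\hat H^0$. These classes define series with even coefficients in $\bar W$ and $\bar W\otimes\bar W$, and they satisfy conditions (1)--(3) of Definition~\ref{defn:twist} by naturality. For condition (4), note that the eigenspaces of $\tau$ are $g$-stable direct summands of $W_R$, so $\bar W^j=\hat H(W_R^j)$. A single $K$ works for all $a\in W_R^j$ of a given weight. On that weight space, condition (4) asserts the vanishing of certain $g$-equivariant linear maps to $W_R$, namely the coefficients of the negative powers of $x$. The induced maps on Tate cohomology also vanish, and this is condition (4) for $\bar W$.

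By Corollary~\ref{cor:criterion}, $\bar V\otimes\bF$ is holomorphic. The result now follows from Lemma~\ref{lem:descent} and Proposition~\ref{prop:tame}.
\end{proof}

\subsection{The monster}

By \cite[Theorem 3.22]{C19}, $V^\natural$ has a self-dual $\bZ$-form $V^\natural_\bZ$ that contains the conformal vector and is stable under $\bM$. It is remarked in \cite[Section 2.2]{C19} that this form inherits Borcherds's integral Virasoro action from the Leech lattice vertex algebra. We include a proof of the statement that we need.

\begin{lem}\label{lem:coordinate}
The form $V^\natural_\bZ$ is coordinate invariant.
\end{lem}
\begin{proof}
Let $D=\exp\big(\sum a_jL_j\big)$, where $f(x)=\exp\big(\sum a_jx^{j+1}\partial_x\big)x$ has integer coefficients. For a primary vector $u$ in any vertex operator algebra over $\bC$, exponentiating the formula for $[L_j,Y(u,z)]$ gives
\[ DY(u,z)=f'(z)^{\wt u}\,Y(u,f(z))D. \]
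The standard integral form of the Leech lattice vertex operator algebra $V_\Lambda$ is generated by the primary vectors ${\rm e}^\alpha$ \cite{DG12}. Since $D\unit=\unit$, this form is stable under $D$.

Let $(p,q)$ be $(2,5)$ or $(3,7)$, and let $R=\bZ[1/(pq),{\rm e}^{\pi{\rm i}/(pq)}]$. By \cite[Lemma 3.6 and Theorem 3.22]{C19}, for $g$ in the class $p$B, the vertex operator algebra $(V^\natural_\bZ\otimes R)^g$ is isomorphic to the fixed-point subalgebra of an automorphism of the standard $R$-form of $V_\Lambda$. It is therefore stable under $D$. By \cite[Lemma 3.13]{C19}, $\bM$ has a subgroup $E\cong(\bZ/p\bZ)^2$ whose nontrivial elements all lie in $p$B. The module $V^\natural_\bZ\otimes R$ is the sum of its $E$-eigenspaces, and each of them is fixed by some nontrivial element of $E$. Hence $D$ preserves $V^\natural_\bZ\otimes R$.

The matrix entries of $D$ in a basis of $V^\natural_\bZ$ are rational, so they lie in $\bZ[1/10]\cap\bZ[1/21]=\bZ$.
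\end{proof}

We can now prove our main result.

\begin{thm}\label{thm:main}
\leavevmode
\begin{enumerate}
\item For every $g\in\bM$ of prime order $p$, the vertex superalgebra ${}^gV$ is holomorphic and $C_2$-cofinite. In particular, over any field of characteristic $p$, it is simple, and every module is a direct sum of copies of the algebra, up to parity.
\item For every commutative ring $R$, the vertex algebra $V^\natural_\bZ\otimes R$ is holomorphic and $C_2$-cofinite. The functor $A\mapsto V^\natural_\bZ\otimes_\bZ A$ is an equivalence from the category of $R$-modules to the category of $(V^\natural_\bZ\otimes R)$-modules. In particular, the moonshine module is regular, with a unique irreducible module, over every field.
\end{enumerate}
\end{thm}
\begin{proof}
Over $\bC$, the vertex operator algebra $V^\natural$ is simple and of CFT type, with central charge $24$. It is rational, holomorphic and $C_2$-cofinite by \cite{D94,DLM97,L99}. By Lemma~\ref{lem:coordinate}, we may apply Theorems \ref{thm:tate} and \ref{thm:forms} to $V^\natural_\bZ$. The remaining claims follow from Lemma~\ref{lem:descent} and the discussion after Definition~\ref{defn:holomorphic}.
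\end{proof}

We write $T_g$ for the McKay--Thompson series of $g$.

\begin{cor}\label{cor:ryba}
Let $p$ be a prime dividing $|\bM|$, and let $g$ lie in the class $p$A. Then ${}^gV$ is a holomorphic vertex operator algebra over $\bF_p$ with an action of $C_\bM(g)/\langle g\rangle$, and $\sum_n(\dim{}^gV_n)q^{n-1}=T_g$. For $p=2,3,5,7,11$, the acting group is the baby monster, $Fi'_{24}$, $HN$, $He$ and $M_{12}$, respectively.
\end{cor}
\begin{proof}
The vanishing of $\hat H^1$ and the dimension formula are part of the modular moonshine theorem \cite[Corollary 3.25]{C19}. The conformal vector of $V^\natural_\bZ$ is fixed by $g$, and its class is a conformal vector for ${}^gV$. Holomorphicity is given by Theorem~\ref{thm:main}.
\end{proof}

These algebras therefore violate the conclusion of Zhu's theorem, and this obstructs any lift to characteristic zero. In the next statement, a vertex operator algebra over $R$ is understood as in \cite{C19}, so it has a conformal vector and finite projective weight spaces. The ring of integers in any finite extension of $\mathbb Q_p$ embeds abstractly in $\bC$, so such rings are included.

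\begin{cor}\label{cor:no-lift}
Let $g$ lie in a class $p$A, and let $R$ be a local subring of $\bC$ whose residue field $\bF$ has characteristic $p$. Then there is no vertex operator algebra $U$ over $R$ such that $U\otimes_R\bF\cong{}^gV\otimes\bF$ as graded vertex algebras.
\end{cor}
\begin{proof}
Suppose $U$ exists. By Theorem~\ref{thm:main} and Nakayama's lemma, $U_0=R\unit$, and there is some $n_0$ with $U_n\subset C_2(U)$ for $n>n_0$. Hence $U_\bC=U\otimes_R\bC$ is $C_2$-cofinite and of CFT type. We will show that it is holomorphic in the usual sense. Call a homogeneous vector in a $\bZ_{\geq0}$-graded $U_\bC$-module \emph{singular} if it is killed by all $a[d]$ with $d<0$.

We first claim that $a[0]m'=0$ whenever $m'$ is singular and $\wt a>0$. By Lemma~\ref{lem:duality}, the submodule generated by any vector $m$ is spanned by the vectors $a[d]m$. We may thus assume that $m'$ has degree $0$ in a $\bZ_{\geq0}$-graded module $M'$. Let $m=(\unit,m')\in U_\bC\oplus M'$, and let $N$ be the $U$-submodule that it generates. When $d=0$, the function $s^{\wt a}f_{a\otimes b}$ of Lemma~\ref{lem:duality} is regular at $0$ and $\infty$, so it is a polynomial in $(s-1)^{-1}$. This gives Zhu's relations
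\[ \sum_{i\geq0}\binom{\wt a}{i}(a_{i-j}b)[0]m=0\qquad\text{for } j\geq2. \]
By induction on weight, the degree zero part $N_0$ is spanned by the vectors $a[0]m$ with $\wt a\leq n_0$. It is thus a finite $R$-module. Now $N\otimes_R\bF$ is a $\bZ_{\geq0}$-graded module for a holomorphic algebra, so its degree zero part is vacuum-like. It follows that $N_0\otimes_R\bF$ is spanned by $m$, and Nakayama's lemma gives $N_0=Rm$. For $a\in U$ of positive weight, the vector $a[0]m=(0,a[0]m')$ is a multiple of $(\unit,m')$, so it vanishes. This proves the claim.

In particular, $L_0$ kills all singular vectors. Applying this to the lowest weight space of an ideal, we see that $U_\bC$ is simple. If $m'$ is singular, then $a[-1]L_{-1}m'=(\wt a)\,a[0]m'=0$ for all homogeneous $a$. Thus $L_{-1}m'$ is singular and is fixed by $L_0$, so it is zero. By \cite{L94}, $m'$ is vacuum-like.

Let $M$ be a $\bZ_{\geq0}$-graded $U_\bC$-module, and let $M^\circ$ be the submodule generated by $\Vac M$. It is a direct sum of copies of $U_\bC$, so $L_0$ acts semisimply on it with non-negative eigenvalues. Suppose $M\neq M^\circ$, and choose a homogeneous $m\notin M^\circ$ of least degree. Its image in $M/M^\circ$ is singular, so $L_0m\in M^\circ$. After subtracting a vector of the same degree in $M^\circ$, we may assume $L_0^2m=0$. For $d<0$, the vector $a[d]m$ lies in $M^\circ$ and is killed by $(L_0-d)^2$, so it is zero. Hence $m$ is singular, so it is vacuum-like, which is a contradiction. We conclude that $U_\bC$ is rational, and is its own unique irreducible module.

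Let $c$ be the central charge of $U_\bC$. By \cite{Z96} and Corollary~\ref{cor:ryba}, its character $q^{1-c/24}T_g$ spans a one-dimensional representation of ${\rm SL}_2(\bZ)$. Since $T_g$ is invariant under $\Gamma_0(p)$ \cite{B92}, the function $q^{1-c/24}$ transforms by a character of $\Gamma_0(p)$, and this forces $c=24$. The abelianization of ${\rm SL}_2(\bZ)$ is generated by the unit translation, so $T_g$ is invariant under ${\rm SL}_2(\bZ)$. Hence $T_g=T_1$. This is impossible, because $g$ acts nontrivially on $V^\natural_2$.
\end{proof}

Apart from stability under ${\rm e}^{L_1}$, we used coordinate invariance only to bound the denominators of $H_1$ in Proposition~\ref{prop:existence}. We expect that the identities of a twist datum already force this bound, but we have not proved it.

\begin{conj}
Theorems {\rm\ref{thm:forms}} and {\rm\ref{thm:tate}} hold for every self-dual form that contains the conformal vector and is stable under ${\rm e}^{L_1}$.
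\end{conj}

\end{document}
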